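# A short proof of the existence of isoperimetric regions in cocompact sub-Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galli and Ritoré proved that a contact sub-Riemannian manifold with compact quotient under its contact isometries contains isoperimetric regions of every volume. We give a short proof from two standard properties of the perimeter: submodularity and local compactness. It needs no deformation lemma, no boundedness of minimizers, no isoperimetric inequality and no iteration. The same proof works for every bracket-generating distribution, and so for every sub-Riemannian Lie group.

## 1. Introduction

### The theorem

Manifolds are smooth, without boundary, and connected. Connectedness is implicit in [7], where any two points are at finite distance.

Let $(M,g)$ be a Riemannian manifold and $\mathcal H\subset TM$ a smooth subbundle. The volume $|E|$, integrals, gradients and divergences refer to $g$. All sets are Borel. A *test field* in an open set $\Omega$ is a $C^1$ section $X$ of $\mathcal H$ with compact support in $\Omega$ and $|X|\le1$. Put
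$$
V(u,\Omega)=\sup\Big\{\int_\Omega u\operatorname{div}X:\ X\text{ a test field in }\Omega\Big\}.
$$
The *perimeter* is $P(E,\Omega)=V(\mathbf 1_E,\Omega)$, and $P(E)=P(E,M)$. An *isoperimetric region* of volume $v$ is a set attaining
$$
I(v)=\inf\{P(E):|E|=v\}.
$$

A contact sub-Riemannian manifold $(M,g_{\mathcal H},\omega)$ carries a contact form $\omega$ and a metric $g_{\mathcal H}$ on $\mathcal H=\ker\omega$. One extends $g_{\mathcal H}$ to a Riemannian metric $g$ by making the Reeb field a unit normal to $\mathcal H$. The group $\operatorname{Isom}_\omega(M,g)$ consists of the diffeomorphisms preserving $\omega$ and $g_{\mathcal H}$. They also preserve $g$.

**Theorem 1** (Galli–Ritoré [7, Theorem 6.1]). *Let $(M,g_{\mathcal H},\omega)$ be a contact sub-Riemannian manifold such that $M/\operatorname{Isom}_\omega(M,g)$ is compact. Then for every $0<v<|M|$ there is an isoperimetric region of volume $v$.*

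### Previous work

The proof in [7] follows Morgan's proof of the Riemannian case [13, Chapter 13], which builds on Almgren [1]. It has four stages.

1. Jerison's Poincaré inequality and volume estimates for balls give an isoperimetric inequality for small volumes.
2. A mean curvature estimate for Pansu spheres in Darboux charts gives a *deformation lemma*: volume can be adjusted at a proportional cost in perimeter.
3. These two results give a differential inequality, which shows that isoperimetric regions are bounded.
4. Isoperimetric pieces are extracted one after another from a minimizing sequence. Being bounded, they can be placed disjointly in $M$.

Leonardi and Rigot [9] had earlier treated Carnot groups, using dilations. Pozuelo [16] adapted the scheme above to sub-Finsler nilpotent groups, with a new deformation lemma.

Later work treats parts of the scheme in metric measure spaces. Antonelli, Pasqualetto, Pozzetta and Violo [3] prove boundedness assuming a deformation property, and Pasqualetto and Rajala [15] derive that property from Laplacian bounds. Novaga, Paolini, Stepanov and Tortorelli [14] give a purely variational argument for discrete cocompact actions. It produces *generalized* minimizers, spread over countably many copies of the space, and they point to regularity as the way to obtain a true minimizer. I know of no earlier proof of Theorem 1 that avoids volume-adjusting deformations and boundedness.

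### What is new

The proof below removes stages 1–3 and replaces stage 4 by a single comparison. It rests on two observations.

* **The pieces need not be disjoint.** If two pieces $A$ and $D$ overlap, keep $A\cup D$ and send a copy of $A\cap D$ far away. This does not increase the total perimeter, and it loses arbitrarily little volume.
* **A well-chosen minimizing sequence loses no volume.** We let the volumes only *tend* to $v$, so that they never need correcting. Among the sequences minimizing perimeter, we take one that maximizes a fixed finite measure $\mu$. If some volume escaped to infinity, bringing it back would increase $\mu$.

The contact condition enters only through local compactness, so the same proof gives more.

**Theorem 2.** *Let $(M,g)$ be a Riemannian manifold and $\mathcal H\subset TM$ a bracket-generating subbundle. Let $G$ be a group of isometries of $g$ preserving $\mathcal H$, with $M/G$ compact. Then for every $0<v<|M|$ there is a set $E$ with $|E|=v$ and $P(E)=I(v)<\infty$.*

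Theorem 1 is the case $\mathcal H=\ker\omega$, $G=\operatorname{Isom}_\omega(M,g)$. Theorem 2 also covers Morgan's theorem, and every connected Lie group with a left-invariant sub-Riemannian structure and left Haar measure. To my knowledge it is new in this generality. Boundedness of isoperimetric regions, a separate result of [7], is neither used nor reproved here.

Lemmas 4 and 5 below are versions of standard steps in concentration-compactness [10, 11], and we prove them from scratch. For Lemma 4, compare [17], [7, Proposition 5.1] and [6, Lemma 2.2]. For Lemma 5, compare [9, Lemma 4.1] and [6, Proposition 2.1]. Combining submodularity with an extremal choice of minimizer is familiar from a different problem, the plane-like minimizers of Caffarelli and de la Llave [5].

## 2. Preliminaries

We work in the setting of Theorem 2. Directly from its definition, the perimeter is $G$-invariant and lower semicontinuous under $L^1_{\rm loc}$ convergence. We use two further standard facts, neither of which involves the group.

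**(S) Submodularity** [12, 2]. For all sets $A,D$,
$$P(A\cup D)+P(A\cap D)\le P(A)+P(D).$$

**(C) Local compactness** [8, Theorem 1.28]. If $\Omega\subset M$ is open and $\sup_k\big(\|u_k\|_{L^1(\Omega)}+V(u_k,\Omega)\big)<\infty$, then a subsequence of $(u_k)$ converges in $L^1_{\rm loc}(\Omega)$.

Submodularity and local compactness are also quoted as background in [7]. For completeness, the appendix derives (S) from smooth approximation and proves (C) directly for contact manifolds.

Since $M/G$ is compact, the translates of some compact set cover $M$. Hence, for some $\varepsilon>0$, all closed Riemannian $\varepsilon$-balls are compact. So $g$ is complete, and bounded sets are relatively compact by the Hopf–Rinow theorem. Let $d$ be the **Riemannian** distance, fix $o\in M$, and write $B_r=\{x:d(o,x)<r\}$. Fix $R>0$ such that
$$
\bigcup_{\gamma\in G}\gamma B_R=M. \tag{1}
$$

Finally, $I(v)<\infty$ for $0<v<|M|$. To see this, cover a compact set of volume greater than $v$ by finitely many small coordinate balls, and shrink them continuously until their union has volume $v$. The union has finite perimeter by the divergence theorem and (S).

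## 3. Three lemmas

**Lemma 3 (Merging).** *Suppose $M$ is not compact. Let $A,D$ have finite volume, and let $\varepsilon>0$.*

(a) *There is $\gamma\in G$ with $|A\cap\gamma D|<\varepsilon$.*

(b) *There is a set $F\supset A\cup D$ with*
$$
|A|+|D|-\varepsilon\le|F|\le|A|+|D|,\qquad P(F)\le P(A)+P(D).
$$

*Proof.* (a) Choose $r$ with $|A\setminus B_r|+|D\setminus B_r|<\varepsilon$. By (1) the orbit of $o$ is unbounded, so $B_r\cap\gamma B_r=\emptyset$ for some $\gamma\in G$. Then $A\cap\gamma D\subset(A\setminus B_r)\cup\gamma(D\setminus B_r)$.

(b) By (a), choose $\gamma$ with $|(A\cup D)\cap\gamma(A\cap D)|<\varepsilon$, and put
$$F=(A\cup D)\cup\gamma(A\cap D).$$
The volume bounds follow from $|A\cup D|+|A\cap D|=|A|+|D|$. Applying (S) twice gives
$$P(F)\le P(A\cup D)+P(A\cap D)\le P(A)+P(D).\qquad\blacksquare$$

**Lemma 4 (Cutting).** *If $F$ has finite volume and perimeter and $s>0$, there is $r\in(s,2s)$ with*
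$$
P(F\cap B_r)+P(F\setminus B_r)\le P(F)+2|F|/s .
$$

*Proof.* Let $X,Y$ be test fields. If $f:M\to[0,1]$ is smooth, then $Z=fX+(1-f)Y$ is a test field, so
$$
\int_F\big(f\operatorname{div}X+(1-f)\operatorname{div}Y\big)
=\int_F\big(\operatorname{div}Z-\langle\nabla f,X-Y\rangle\big)
\le P(F)+2\int_F|\nabla f|. \tag{2}
$$
The inequality extends to Lipschitz $f:M\to[0,1]$, by mollifying $f$ near the compact supports of $X$ and $Y$.

The function $\varphi(r)=|F\cap B_r|$ is nondecreasing, so $\int_s^{2s}\varphi'\le|F|$. Choose $r\in(s,2s)$ at which $\varphi'(r)$ exists and is at most $|F|/s$. Apply (2) to
$$f_\varepsilon=\min\{1,(r-d(o,\cdot))_+/\varepsilon\}.$$
As $\varepsilon\downarrow0$ we have $f_\varepsilon\to\mathbf 1_{B_r}$ pointwise, while $\int_F|\nabla f_\varepsilon|\le(\varphi(r)-\varphi(r-\varepsilon))/\varepsilon$. Hence
$$
\int_{F\cap B_r}\operatorname{div}X+\int_{F\setminus B_r}\operatorname{div}Y\le P(F)+2\varphi'(r).
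$$
Take the supremum over $X$ and $Y$. $\blacksquare$

**Lemma 5 (Non-vanishing).** *Let $K=\overline{B}_{2R}$. Suppose that $\inf_k|D_k|>0$ and $\sup_k(|D_k|+P(D_k))<\infty$. Then there are $\delta>0$ and $\gamma_k\in G$ such that $|\gamma_kD_k\cap K|\ge2\delta$ along a subsequence.*

*Proof.* Put $U=B_{3R}$. Choose $\tau_i\in G$ so that the points $\tau_io$ form a maximal subset of the orbit of $o$ with mutual distances at least $R$. By (1) and maximality, the sets $\tau_iK$ cover $M$.

The balls $\tau_iB_{R/2}$ are disjoint, and $\tau_iB_{R/2}\subset\tau_jB_{7R}$ whenever $\tau_iU$ meets $\tau_jU$. So each point lies in at most $N=|B_{7R}|/|B_{R/2}|$ of the sets $\tau_iU$. If $X_i$ is a test field in $\tau_iU$, any finite sum $N^{-1}\sum_i X_i$ is therefore a test field in $M$. This gives $\sum_iP(D_k,\tau_iU)\le NP(D_k)$.

Thus, for a large constant $L$ independent of $k$,
$$
\sum_i\big(|D_k\cap\tau_iU|+P(D_k,\tau_iU)\big)\le N\big(|D_k|+P(D_k)\big)<L|D_k|\le\sum_iL\,|D_k\cap\tau_iK| .
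$$
For some $i=i(k)$, the $i$-th term on the left is strictly smaller than the $i$-th term on the right. With $\gamma_k=\tau_{i(k)}^{-1}$ and $t_k=|\gamma_kD_k\cap K|$, this says
$$
|\gamma_kD_k\cap U|+P(\gamma_kD_k,U)<Lt_k .
$$
So $t_k>0$, and $u_k=t_k^{-1}\mathbf 1_{\gamma_kD_k}$ satisfies $\|u_k\|_{L^1(U)}+V(u_k,U)<L$. By (C), a subsequence converges in $L^1(K)$ to some $u$. Now
$$
1=\int_{\gamma_kD_k\cap K}u_k\le\|u_k-u\|_{L^1(K)}+\int_{\gamma_kD_k\cap K}|u| .
$$
The last integral is over a set of volume $t_k$. By absolute continuity of the integral, $t_k$ stays bounded away from $0$ along this subsequence. $\blacksquare$

## 4. Proof of Theorems 1 and 2

**The choice of the sequence.** Fix a continuous integrable function $w>0$ on $M$, and put $\mu(F)=\int_Fw$. Let $\Sigma\subset\mathbb R^3$ be the closure of
$$
\big\{\,(|F|,P(F),\mu(F)):\ |F|<\infty,\ P(F)<\infty\,\big\}.
$$
The slice $\{(p,m):(v,p,m)\in\Sigma\}$ is a nonempty closed subset of $[0,\infty)\times[0,\mu(M)]$. Choose a point $(p,m)$ in it with $p$ least and, for this $p$, with $m$ greatest. Then $p\le I(v)$, and there are sets $E_k$ of finite volume and perimeter with
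$$
|E_k|\to v,\qquad P(E_k)\to p,\qquad\mu(E_k)\to m .
$$
By (C) we may assume that $\mathbf 1_{E_k}\to\mathbf 1_E$ in $L^1_{\rm loc}(M)$ for some set $E$. Then $|E|\le v$ and $P(E)\le p\le I(v)$. It remains to show that $|E|=v$. Suppose instead that $|E|<v$.

**Cut off the escaping part.** For each fixed $r$,
$$|E_k\setminus B_r|\to v-|E\cap B_r|\ge v-|E|>0.$$
So $M$ is not compact. After passing to a subsequence and relabelling, we have $|E_k\setminus B_{2k}|\ge(v-|E|)/2$ for all $k$. Lemma 4 gives radii $r_k\in(k,2k)$ such that $A_k=E_k\cap B_{r_k}$ and $D_k=E_k\setminus B_{r_k}$ satisfy
$$
|A_k|+|D_k|\to v,\qquad\limsup_k\big(P(A_k)+P(D_k)\big)\le p,\qquad\mu(A_k)\to m. \tag{3}
$$
The last limit holds because $\mu(D_k)\le\mu(M\setminus B_k)\to0$.

**Bring it back.** Since $|D_k|\ge(v-|E|)/2$, Lemma 5 gives $\delta>0$ and $\gamma_k\in G$ with $|\gamma_kD_k\cap K|\ge2\delta$ along a further subsequence. By Lemma 3(a), fix $\eta\in G$ with $|E\cap\eta K|<\delta$. Put $D_k'=\eta\gamma_kD_k$. For large $k$,
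$$
|D_k'\cap\eta K|\ge2\delta,\qquad|A_k\cap\eta K|\le|E_k\cap\eta K|<\delta .
$$
So $|(D_k'\setminus A_k)\cap\eta K|\ge\delta$. With the constant $c=\delta\min_{\eta K}w>0$, we get
$$
\mu(A_k\cup D_k')\ge\mu(A_k)+c. \tag{4}
$$

**Merge.** The set $D_k'$ has the same volume and perimeter as $D_k$. Apply Lemma 3(b) to $A_k$ and $D_k'$ with $\varepsilon=1/k$. By (3) and (4), the resulting sets $F_k\supset A_k\cup D_k'$ satisfy
$$
|F_k|\to v,\qquad\limsup_kP(F_k)\le p,\qquad\liminf_k\mu(F_k)\ge m+c .
$$
The bounded sequence $(|F_k|,P(F_k),\mu(F_k))$ therefore has a limit point $(v,p',m')\in\Sigma$ with $p'\le p$ and $m'>m$. This contradicts the choice of $(p,m)$.

Hence $|E|=v$ and $P(E)=I(v)$. $\blacksquare$

## Appendix. The two standard facts

**Proof of (S).** We may assume that $P(A)$ and $P(D)$ are finite. Write $\nabla_h$ for the projection of the gradient to $\mathcal H$. By the Riesz representation theorem, $\nabla_h\mathbf 1_A$ is a vector measure whose total variation $\sigma_A$ has mass $P(A)$.

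Let $\Omega$ be a relatively compact coordinate neighbourhood carrying an orthonormal frame of $\mathcal H$. The Meyers–Serrin theorem for vector fields [2, Theorem 2.4], proved by mollification, gives $a_j\in C^\infty(\Omega)$ such that $a_j\to\mathbf 1_A$ in $L^1_{\rm loc}(\Omega)$ and
$$\int\chi\,|\nabla_ha_j|\to\int\chi\,d\sigma_A\qquad\text{for all }\chi\in C_c(\Omega).$$
Choose $b_j$ in the same way for $D$. Almost everywhere,
$$
|\nabla_h\max(a_j,b_j)|+|\nabla_h\min(a_j,b_j)|=|\nabla_ha_j|+|\nabla_hb_j| .
$$
Let $X,Y$ be test fields in $M$, and let $0\le\chi\in C_c^\infty(\Omega)$. Integrate $\max(a_j,b_j)\operatorname{div}(\chi X)+\min(a_j,b_j)\operatorname{div}(\chi Y)$ by parts and let $j\to\infty$. This gives
$$
\int_{A\cup D}\operatorname{div}(\chi X)+\int_{A\cap D}\operatorname{div}(\chi Y)\le\int\chi\,d(\sigma_A+\sigma_D).
$$
Sum over a partition of unity, and take the supremum over $X$ and $Y$. $\blacksquare$

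**Proof of (C) for contact manifolds.** This is the classical Kolmogorov–Riesz argument [4, Theorem 4.26], with Heisenberg translations in place of Euclidean ones.

Let $\chi\in C_c^\infty(\Omega)$ be supported in a Darboux chart. By a diagonal argument, it suffices to show that the functions $f_k=\chi u_k$ form a precompact set in $L^1$. The chart identifies $\mathcal H$ with the span of the standard left-invariant fields $Z_1,\dots,Z_{2n}$ of the Heisenberg group $\mathbb H^n=\mathbb R^{2n+1}$. In the chart, $dv_g=\theta\,dx$ with $\theta$ smooth and positive. For $\psi\in C_c^1(\mathbb H^n)$ with $|\psi|\le1$,
$$
\Big|\int f_k\,Z_j\psi\,dx\Big|=\Big|\int u_k\operatorname{div}(\theta^{-1}\chi\psi Z_j)\,dv_g-\int u_k\psi\,Z_j\chi\,dx\Big|\le C,
$$
with $C$ independent of $k$ and $\psi$.

The flow of $Z_j$ is right translation by $\exp(tZ_j)$, and $dx$ is invariant under left and right translations. The last bound therefore shows that $t\mapsto\int f_k(x)\,\psi(x\exp(-tZ_j))\,dx$ is $C$-Lipschitz. Taking the supremum over $\psi$ gives
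$$
\|f_k(\,\cdot\,\exp(tZ_j))-f_k\|_{L^1}\le C|t| .
$$

Every $y$ near $0$ is a product of $2n+4$ factors $\exp(tZ_j)$ with $|t|=O(|y|^{1/2})$. Indeed, $2n$ factors produce the horizontal coordinates, and one commutator corrects the vertical coordinate. Hence
$$\|f_k(\,\cdot\,y)-f_k\|_{L^1}\le C'|y|^{1/2}.$$

Let $\rho_\varepsilon$ be a standard mollifier. It follows that the functions
$$
f_k^\varepsilon(x)=\int f_k(xy)\rho_\varepsilon(y)\,dy=\int f_k(z)\rho_\varepsilon(x^{-1}z)\,dz
$$
tend to $f_k$ in $L^1$ as $\varepsilon\to0$, uniformly in $k$. For fixed $\varepsilon$ they have a common compact support and are bounded in $C^1$, so they are precompact in $L^1$ by the Arzelà–Ascoli theorem. Thus $\{f_k\}$ is totally bounded in $L^1$. $\blacksquare$
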